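\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bt}{\boldsymbol t}

\begin{document}
\title{Divisibility of Trace Codes over Finite Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-adic valuation of a code is the exponent of the largest power of $p$ dividing all its Hamming weights. Huang, Deng and Hu determined it for trace codes over finite fields. We extend their criterion, as an equality, to trace codes generated by Teichm\"uller vectors over any finite commutative local ring. Over a chain ring, the generators may also be multiplied by arbitrary powers of the uniformizer. Their digit sum is replaced by an invariant of an explicit carrying process. We give two applications. The first determines the valuation of every Abelian code, and every two-sided group code, of length prime to $p$ over every finite commutative chain ring. This includes a sharp Delsarte--McEliece theorem for all Galois rings. The second determines the least valuation of the number of solutions of $f(x_1,\dots,x_k)=y^q-y$ over $\F_{q^m}$ for homogeneous $f$ of any given degree, with no coprimality condition, and extends the result to Galois rings.
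\end{abstract}

\section{Introduction}

Ax's theorem \cite{Ax} on zeros of polynomials gives the exact power of the characteristic $p$ that divides the weights of a generalized Reed--Muller code. McEliece \cite{McE} found this power for semisimple cyclic codes over prime fields, and Delsarte and McEliece \cite{DM} found it for semisimple Abelian codes over any finite field. Ward treated group codes by means of invariant multilinear forms \cite{W83}, and later gave a criterion that applies to a spanning set of any linear code over a finite field \cite{W90}.

Less is known over rings. Calderbank, Li and Poonen \cite{CLP} and Wilson \cite{Wil} obtained lower bounds for cyclic codes over $\Z/p^c\Z$. D.~J.~Katz proved a lower bound for Abelian codes over Galois rings \cite{K06}, and then the exact valuation for Abelian codes over $\Z/p^c\Z$ \cite{K08}. Cao and Wan \cite{CW} proved bounds of Ax--Katz type for Teichm\"uller solutions of equations over Galois rings. To our knowledge, the valuation of a general Abelian code has not been determined over any Galois ring other than a field or $\Z/p^c\Z$.

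Recently, Huang, Deng and Hu \cite{HDH} unified Ward's criterion and the Delsarte--McEliece theorem in a single criterion for trace codes over finite fields. They suggested that sharp results for Abelian codes over other rings should be within reach. We prove that, over a finite local ring, a trace code generated by Teichm\"uller vectors $(T(g_{it}))_t$ satisfies
\[
\nu_p(C)=\min_{\br}\Big\{\Phi(\lambda(\br))+\nu_p\Big(\sum_t\prod_iT(g_{it})^{r_i}\Big)\Big\}.
\]
The range of $\br$ and the moments are those of \cite{HDH}. The array $\lambda(\br)$ records partial digit sums of $\br$, and the function $\Phi$ does not depend on the matrix $(g_{it})$ or on the extension field. Every trace code over a field has such generators, so the criterion of \cite{HDH} is a special case.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:crit} proves the criterion (Theorems~\ref{thm:lattice} and~\ref{thm:main}) and evaluates the invariant $D$ from which $\Phi$ is obtained. There is a closed formula for $D$ when the residue field is prime or the characteristic is $p$. For residue field $\F_{p^e}$, $D$ is the optimum of a $p$-weight program if $p>e$, and it is always given by explicit binomial sums. Over any Galois ring, the closed formula gives the largest $p$-power divisor of the code up to a factor of at most $p^e$.

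Section~\ref{sec:ab} treats Abelian codes and group codes over chain rings. Section~\ref{sec:as} treats homogeneous Artin--Schreier type equations of degree $d$. There we remove the hypothesis $\big(d,\frac{q^m-1}{q-1}\big)=1$ from the exact result in \cite[Theorem 24]{HDH}. Section~\ref{sec:con} discusses the method and its limits.

\section{Preliminaries}\label{sec:pre}

Throughout, $q=p^e$, $Q=q^m$ and $\N=\{0,1,\dots\}$. We write $S_p$ for the base-$p$ digit sum, $[a,b]$ for an interval of integers, and $|\br|$ for the sum of the entries of a tuple or array $\br$. For a code $C$ we put $\nu_p(C)=\min_{z\in C}\nu_p(\wt(z))$, where $\wt$ is the Hamming weight. We use the conventions $0^0=1$, $\nu_p(0)=\infty$ and $p^\infty=0$.

\subsection{Finite local rings}

Let $W\subseteq W'$ be the rings of integers of the unramified extensions of $\mathbb Q_p$ with residue fields $\F_q\subseteq\F_Q$. Let $T$ be the Teichm\"uller lift, $\sigma$ the Frobenius automorphism, and $\Tr=\sum_{h<m}\sigma^{eh}$ the trace from $W'$ to $W$. The matrix of conjugates of a basis of $W'/W$, or of $W/\Z_p$, has unit determinant. Every submodule $L\subseteq W^n$ satisfies $W'L\cap W^n=L$.

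Let $R$ be a finite commutative local ring with residue field $\F_q$ and order $q^\ell$. By Hensel's lemma it is a $W$-algebra. Fix a decomposition of $W$-modules
\[
R=\bigoplus_sW\eta_s,\qquad W\eta_s\cong W/p^{c_s}W .
\]
List the $\ell$ elements $p^i\eta_s$, $0\le i<c_s$, as $\beta_0,\dots,\beta_{\ell-1}$, with $p^i\eta_s$ before $p^{i+1}\eta_s$. The indices $v\in[0,\ell-1]$ are called \emph{levels}, and the levels belonging to one $\eta_s$ form a \emph{strand}. If $p\beta_v\neq0$, define $v^+$ by $p\beta_v=\beta_{v^+}$. Otherwise call $v$ \emph{terminal}. Put $R_v=\sum_{w\ge v}W\beta_w$.

Suppose that $R$ is a \emph{chain ring}, so that its maximal ideal has a generator $\varpi$. Write $pR=\varpi^\varepsilon R$ with $1\le\varepsilon\le\ell$. In this case we always take $\beta_{s+i\varepsilon}=p^i\varpi^s$ for $0\le s<\varepsilon$, so $R_v=\varpi^vR$. The \emph{Galois ring} $\mathrm{GR}(p^c,e)=W/p^cW$ has a single strand, with $\beta_v=p^v$.

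\subsection{Types and refinements}

For an integer vector $\lambda$ indexed by $\Z/f\Z$, the system $\lambda_j=pu_{j+1}-u_j$ has the unique rational solution
\begin{equation}\label{eq:u}
u_j(\lambda)=\frac1{p^f-1}\sum_{i=0}^{f-1}p^i\lambda_{j+i}.
\end{equation}
It is integral if and only if $\sum_jp^j\lambda_j\equiv0\pmod{p^f-1}$. If $\lambda$ is non-negative and nonzero, then every $u_j(\lambda)$ is positive. Until Section~\ref{sec:as} we take $f=e$.

We regard $\lambda\in\N^{\Z/e\Z}$ as a collection of tokens, with $\lambda_j$ tokens at position $j$. A \emph{splitting} at $j$ replaces one token at $j$ by $p$ tokens at $j-1$. It adds $1$ to $u_j$ and fixes the other entries of $u$.

\begin{lemma}\label{lem:split}
Let $\lambda,\lambda'\in\N^{\Z/e\Z}$ with $\lambda\neq0$. If $s=u(\lambda')-u(\lambda)$ has entries in $\N$, then $\lambda'$ is obtained from $\lambda$ by splittings.
\end{lemma}

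\begin{proof}
Assume $s\ne0$. Suppose that $\lambda_j=0$ whenever $s_j>0$. For such $j$ we have $ps_{j+1}-s_j=\lambda'_j\ge0$, so $s_{j+1}>0$. Then all $s_j$ are positive and $\lambda=0$, a contradiction. Hence we can split at some $j$ with $s_j>0$, and induction on $|s|$ applies.
\end{proof}

A \emph{type} is an array $\lambda=(\lambda_{j,v})$ over $\N$, indexed by positions $j\in\Z/e\Z$ and levels $v$. It is \emph{neutral} if
\[
\sum_{j,v}p^j\lambda_{j,v}\equiv0\pmod{q-1}.
\]
A \emph{raising} moves a token from $(j,v)$ to $(j,v+1)$. We say that $\lambda'$ \emph{refines} $\lambda$, and write $\lambda'\succeq\lambda$, if $\lambda'$ is obtained from $\lambda$ by raisings and by splittings within levels. These moves preserve the residue displayed above.

\subsection{Admissible lattices}

A \emph{lattice} is any $W$-submodule of $W^n$. Vectors are multiplied coordinatewise, and $LL'$ is the span of the products $yy'$ with $y\in L$ and $y'\in L'$. Powers of $L$ refer to this product, and $L^0=W\cdot(1,\dots,1)$.

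\begin{definition}
A lattice $L$ is \emph{admissible} if $\sigma(y)-y^p\in pL^p$ for all $y\in L$.
\end{definition}

\begin{lemma}\label{lem:adm}
Products and Frobenius conjugates of admissible lattices are admissible. If $W'L$ is spanned by vectors with entries in $T(\F_Q)$, then $L$ is admissible.
\end{lemma}

\begin{proof}
We have $(y+y')^p\equiv y^p+y'^p\pmod{pL^p}$ for $y,y'\in L$, and $\sigma(\alpha)\equiv\alpha^p\pmod p$ for scalars $\alpha$. So it suffices to test the condition on a spanning set, which gives the first claim. The same holds over $W'$, where Teichm\"uller vectors satisfy $\sigma(y)=y^p$. The second claim follows because $pW'L^p\cap W^n=pL^p$.
\end{proof}

For a chain $L_0\subseteq\dots\subseteq L_{\ell-1}$ of admissible lattices and a type $\lambda$, put
\[
L^\lambda=\prod_{j,v}\sigma^j(L_v)^{\lambda_{j,v}},\qquad
\mu(\lambda)=\min_{y\in L^\lambda}\nu_p\Big(\sum_{t=1}^ny_t\Big).
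\]
We also write $L^\lambda$ for a single lattice $L$ and $\lambda\in\N^{\Z/e\Z}$. Admissibility gives $\sigma^j(L_v)\subseteq\sigma^{j-1}(L_v)^p$. Therefore
\begin{equation}\label{eq:mono}
\lambda'\succeq\lambda\quad\Longrightarrow\quad L^\lambda\subseteq L^{\lambda'}\ \text{ and }\ \mu(\lambda')\le\mu(\lambda).
\end{equation}

\section{Divisibility criterion of trace codes over local rings}\label{sec:crit}

For a $k\times n$ matrix $(g_{it})$ over $\F_Q$, put
\[
M(\br)=\sum_{t=1}^n\prod_{i=1}^kT(g_{it})^{r_i},\qquad
\mathcal R=\{\br\in[0,Q-1]^k:\ \br\neq\boldsymbol0,\ (q-1)\mid|\br|\}.
\]
The result that we extend is the following.

\begin{theorem}[{\cite[Theorem 9]{HDH}}]\label{thm:HDH}
The trace code over $\F_q$ of the row space of $(g_{it})$ has $p$-adic valuation
\[
\min_{\br\in\mathcal R}\Big\{\frac1{p-1}\sum_iS_p(r_i)-e+\nu_p(M(\br))\Big\}.
\]
\end{theorem}

To describe what replaces the digit sum, take variables $x_{j,v}$ and write $x^\lambda=\prod x_{j,v}^{\lambda_{j,v}}$. Impose the \emph{carrying rule}
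\begin{equation}\label{eq:rule}
x_{j,v}^p=x_{j+1,v^+}-p\,x_{j+1,v},
\end{equation}
where $x_{j+1,v^+}=0$ if $v$ is terminal. The rule lowers degrees. Hence it rewrites $x^\lambda$ as an integer combination of \emph{standard} monomials, those with all exponents less than $p$. Lemma~\ref{lem:ring} will show that the outcome is unique.

\begin{definition}
Let $D(\lambda)$ be the least $p$-adic valuation of a coefficient in this combination, and let $\Phi(\lambda)=\min_{\lambda'\succeq\lambda}D(\lambda')$.
\end{definition}

\subsection{Coordinates on the group ring}

Let $\Lambda=W[[X_j:j\in\Z/e\Z]]$, and let $\varphi$ be the substitution $X_j\mapsto X_{j-1}^p+pX_j$. The next lemma adapts the successive approximation argument of Lubin and Tate \cite{LT}, keeping track of the lattices that contain the coefficients.

\begin{lemma}\label{lem:LT}
For each $\alpha\in W$ there is a unique power series $E_\alpha$ over $W[1/p]$ such that
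\[
E_\alpha=1+\sum_j\sigma^j(\alpha)X_j+(\text{terms of degree}\ge2),\qquad \varphi(E_\alpha)=E_\alpha^p .
\]
If $L$ is admissible and $y\in L$, then the coefficient of $X^\lambda$ in $E_y=(E_{y_1},\dots,E_{y_n})$ lies in $L^\lambda$. In particular, $E_\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
Write $E_y=\sum_\lambda b_\lambda X^\lambda$. For $s\ge2$, let $F$ be its part of degree less than $s$. In degree $s$ the functional equation says
\begin{equation}\label{eq:rec}
(p^s-p)\sum_{|\lambda|=s}b_\lambda X^\lambda=\text{the degree-$s$ part of }F^p-\varphi(F).
\end{equation}
This proves existence and uniqueness. The operation that applies $\sigma$ to coefficients and sends $X_j$ to $X_{j+1}$ commutes with $\varphi$ and fixes the linear term. By uniqueness it fixes $E_y$.

The series whose $X^\lambda$-coefficient lies in $L^\lambda$ for every $\lambda$ form a ring $\mathcal B$. Assume inductively that $F\in\mathcal B$. Every monomial of $\varphi(X^\lambda)$ arises from $\lambda$ by splittings. By \eqref{eq:mono} and the symmetry just noted,
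\[
\varphi(F)\equiv\sum_{|\lambda|<s}b_\lambda\prod_jX_{j-1}^{p\lambda_j}=\sum_{|\lambda|<s}\sigma(b_\lambda)X^{p\lambda}\pmod{p\mathcal B}.
\]
Each $L^\lambda$ is admissible by Lemma~\ref{lem:adm}, so also
\[
F^p\equiv\sum_{|\lambda|<s}b_\lambda^pX^{p\lambda}\equiv\sum_{|\lambda|<s}\sigma(b_\lambda)X^{p\lambda}\pmod{p\mathcal B}.
\]
Since $\nu_p(p^s-p)=1$, equation \eqref{eq:rec} completes the induction. The last claim is the case $n=1$, $L=W$.
\end{proof}

Uniqueness also gives, for $a\in\F_q^\times$,
\begin{equation}\label{eq:hom}
E_{\alpha+\alpha'}=E_\alpha E_{\alpha'},\qquad E_{T(a)\alpha}=E_\alpha\big((T(a)^{p^j}X_j)_j\big).
\end{equation}
Let $W[R]$ be the group ring of the additive group of $R$. It has the basis $[z]$, $z\in R$, and $[0]=1$. Its $W$-submodules are $p$-adically closed, and its augmentation ideal is nilpotent modulo $p$.

\begin{lemma}\label{lem:ring}
For each $\beta\in R$ there is a unique continuous $W$-algebra map $\iota_\beta:\Lambda\to W[R]$ with $\iota_\beta(E_\alpha)=[\alpha\beta]$ for all $\alpha\in W$. The elements $x_{j,v}=\iota_{\beta_v}(X_j)$ are nilpotent modulo $p$ and have the following properties.
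\begin{enumerate}
\item[(i)] The $x_{j,w}$ with $w\ge v$ generate the $W$-algebra $W[R_v]$.
\item[(ii)] They satisfy \eqref{eq:rule}, and the standard monomials form a basis of $W[R]$.
\item[(iii)] For $a\in\F_q^\times$, the automorphism $[z]\mapsto[T(a)z]$ multiplies $x_{j,v}$ by $T(a)^{p^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_e$ be a $\Z_p$-basis of $W$ and put $Y_i=E_{\alpha_i}-1$. The matrix $(\sigma^j(\alpha_i))$ is invertible, so $\Lambda=W[[Y_1,\dots,Y_e]]$. We must therefore define $\iota_\beta$ by $Y_i\mapsto[\alpha_i\beta]-1$. The identity $\iota_\beta(E_\alpha)=[\alpha\beta]$ holds on $\sum\Z\alpha_i$ by \eqref{eq:hom}. It extends to $W$ because, by \eqref{eq:rec}, the coefficients of $E_\alpha$ are continuous in $\alpha$. Each $\iota_\beta(X_j)$ lies in the augmentation ideal.

The image of $\iota_\beta$ is $W[W\beta]$, which gives (i). By uniqueness, $\iota_\beta\circ\varphi=\iota_{p\beta}$ and $\iota_0(X_j)=0$, which gives \eqref{eq:rule}. Thus the $p^{e\ell}=|R|$ standard monomials span $W[R]$, so they form a basis. Part (iii) follows from \eqref{eq:hom} and uniqueness.
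\end{proof}

Consequently, $D(\lambda)$ is the largest $s$ such that $x^\lambda\in p^sW[R]$.

\subsection{The criterion}

Fix a chain $L_0\subseteq\dots\subseteq L_{\ell-1}$ of admissible lattices, and let
\[
C=\sum_v\beta_vL_v\subseteq R^n .
\]
The element $\sum_t([z_t]-1)$ records how often each symbol occurs in the word $z$. We first show that these elements span the same module as certain multiples of monomials. The second half of the proof is a form of Ward's polarization \cite{W90}.

\begin{proposition}\label{prop:module}
The $W$-span $H$ of the elements $\sum_{t=1}^n([z_t]-1)$, $z\in C$, equals the $W$-span of the elements $p^{\mu(\lambda)}x^\lambda$, $\lambda\neq0$.
\end{proposition}

\begin{proof}
Let $H_s$ be the span of the $p^{\mu(\lambda)}x^\lambda$ with $|\lambda|\ge s$. Let $z=\sum_v\beta_vy^{(v)}$ with $y^{(v)}\in L_v$. By Lemmas~\ref{lem:LT} and~\ref{lem:ring},
\begin{equation}\label{eq:exp}
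([z_t])_t=\prod_v\iota_{\beta_v}(E_{y^{(v)}})=1+\sum_{\lambda\ne0}b_\lambda x^\lambda,\qquad b_\lambda\in L^\lambda .
\end{equation}
Summing the coordinates gives $H\subseteq H_1$.

For the reverse inclusion, take $y\in L_v$ and a position $j$, and set
\[
\vartheta_t(j,v,y)=\frac1{q-1}\sum_{a\in\F_q^\times}T(a)^{-p^j}\big([T(a)\beta_vy_t]-1\big).
\]
By \eqref{eq:exp}, the vector $(\vartheta_t)_t$ has an expansion whose $x^\kappa$-coefficient lies in $L^\kappa$ for every $\kappa$. By orthogonality of characters, its only term of degree at most $1$ is $\sigma^j(y)x_{j,v}$.

Let $\lambda\ne0$ have tokens $(j_1,v_1),\dots,(j_s,v_s)$. Choose $y^{(i)}\in L_{v_i}$ so that the coordinate sum $\Sigma$ of $\prod_i\sigma^{j_i}(y^{(i)})$ has valuation $\mu(\lambda)$. This is possible because such products span $L^\lambda$. Then
\[
\sum_t\prod_{i=1}^s\vartheta_t(j_i,v_i,y^{(i)})\in\Sigma\,x^\lambda+H_{s+1}.
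\]
When multiplied out, the left side has the form $\sum_{z\in C}\gamma_z\sum_t[z_t]$ with $\gamma_z\in W$ and $\sum_z\gamma_z=0$. Hence it lies in $H$. This proves $H_s\subseteq H+H_{s+1}$ for all $s\ge1$.

For each $N$ we have $H_s\subseteq p^NW[R]$ once $s$ is large. Thus $H_1\subseteq H+p^NW[R]$ for all $N$. Since $H$ is closed, $H_1\subseteq H$.
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $R$ be a finite commutative local ring, and let $C=\sum_v\beta_vL_v$ for a chain of admissible lattices. Then
\[
\nu_p(C)=\min\{D(\lambda)+\mu(\lambda):\ \lambda\ne0\text{ neutral}\}.
\]
\end{theorem}

\begin{proof}
Let $\delta:W[R]\to W$ take the coefficient of $[0]$. It sends $\sum_t([z_t]-1)$ to $-\wt(z)$. By Proposition~\ref{prop:module},
\begin{equation}\label{eq:delta}
\nu_p(C)=\min_{\lambda\neq0}\{\nu_p(\delta(x^\lambda))+\mu(\lambda)\}.
\end{equation}
By Lemma~\ref{lem:ring}(iii), $\delta(x^\lambda)=0$ unless $\lambda$ is neutral. Also $\nu_p(\delta(x^\lambda))\ge D(\lambda)$. So $\nu_p(C)$ is at least the stated minimum.

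Conversely, let $\lambda\neq0$ be neutral with $D(\lambda)$ finite, and let $v$ be its lowest occupied level. Since $x^\lambda\in W[R_v]$, there is $z\in R_v$ such that the coefficient $\delta(x^\lambda[-z])$ has valuation $D(\lambda)$. Expand $[-z]$ using Lemma~\ref{lem:ring}(i). We obtain a type $\kappa$, supported on levels $\ge v$, with
\[
\nu_p(\delta(x^{\lambda+\kappa}))\le D(\lambda).
\]
In particular, $\kappa$ is neutral. Put $\bar\kappa_j=\sum_w\kappa_{j,w}$, so that $u(\bar\kappa)$ has entries in $\N$. By Lemma~\ref{lem:split}, splittings turn level $v$ of $\lambda$ into $\lambda_{\cdot,v}+\bar\kappa$. Raisings then produce $\lambda+\kappa$. Hence $\mu(\lambda+\kappa)\le\mu(\lambda)$, and \eqref{eq:delta} gives $\nu_p(C)\le D(\lambda)+\mu(\lambda)$.
\end{proof}

We now pass to generator matrices. Extend $\Tr$ to a map $R\otimes_WW'\to R$. Given $(g_{it})$ over $\F_Q$ and levels $v_1,\dots,v_k$, consider
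\begin{equation}\label{eq:code}
C=\Big\{\Big(\Tr\sum_{i=1}^k\alpha_iT(g_{it})\Big)_{t}:\ \alpha_i\in R_{v_i}\otimes_WW'\Big\}.
\end{equation}
If all $v_i=0$, this is the trace code with generalized generator matrix $(T(g_{it}))$. For a chain ring and arbitrary $v_i$, the generalized generator matrix is $(\varpi^{v_i}T(g_{it}))$. For $r_i=\sum_{h<em}r_{i,h}p^h$ written in base $p$, define the type $\lambda(\br)$ by
\[
\lambda(\br)_{j,v}=\sum_{i:\,v_i=v}\ \sum_{h\equiv j\ (\mathrm{mod}\ e)}r_{i,h}.
\]

\begin{theorem}\label{thm:main}
Over every finite commutative local ring, the code \eqref{eq:code} satisfies
\[
\nu_p(C)=\min_{\br\in\mathcal R}\{\Phi(\lambda(\br))+\nu_p(M(\br))\}.
\]
\end{theorem}

\begin{proof}
Put $y_i=(T(g_{it}))_t$ and $L_v=\sum_{v_i\le v}\Tr(W'y_i)$. Then $C=\sum_v\beta_vL_v$. The matrix of conjugates of a basis of $W'/W$ is invertible, so $W'\sigma^j(L_v)$ is spanned by the vectors $y_i^{p^h}$ with $v_i\le v$ and $h\equiv j\pmod e$. In particular, $L_v$ is admissible by Lemma~\ref{lem:adm}.

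It follows that $W'L^\lambda$ is spanned by products of factors $y_i^{p^h}$, with $h\in\Z/em\Z$. If each factor of such a product is given a token at $(h\bmod e,v_i)$, then $\lambda$ arises from these tokens by raisings. Replace $p$ factors indexed by $(i,h)$ with one indexed by $(i,h+1)$, for as long as possible. This does not change the product, because $y_i^Q=y_i$, and each step is the reverse of a splitting. So the product equals $\prod_iy_i^{r_i}$ for some $\br\in[0,Q-1]^k$ with $\lambda\succeq\lambda(\br)$.

Conversely, if $\lambda\succeq\lambda(\br)$, then $\prod_iy_i^{r_i}\in W'L^\lambda$ by \eqref{eq:mono}. Therefore
\[
\mu(\lambda)=\min\{\nu_p(M(\br)):\ \lambda\succeq\lambda(\br)\}.
\]
A refinement of $\lambda(\br)$ is nonzero and neutral exactly when $\br\in\mathcal R$. Now apply Theorem~\ref{thm:lattice}.
\end{proof}

\begin{remark}\label{rem:field}
For $R=\F_q$ the rule is $x_j^p=-px_{j+1}$. The only nonconstant neutral standard monomial is $\prod_jx_j^{p-1}$. Hence $\Phi(\lambda)=D(\lambda)=|\lambda|/(p-1)-e$ for neutral $\lambda\neq0$, and Theorem~\ref{thm:main} becomes Theorem~\ref{thm:HDH}.
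\end{remark}

\begin{remark}\label{rem:general}
Given an arbitrary generalized generator matrix over a chain ring, expand each row as $\sum_v\varpi^vy_v$ with Teichm\"uller vectors $y_v$. The rows $\varpi^vy_v$ define a larger code of the form \eqref{eq:code}, so Theorem~\ref{thm:main} gives a lower bound for every trace code. Admissibility cannot be omitted from Theorem~\ref{thm:lattice}. For $R=\Z/4\Z$ and $L_0=L_1=\Z_2(1,1,1,3)$ we have $\nu_2(C)=2$, whereas a single token gives $D+\mu=1$.
\end{remark}

\subsection{Evaluation of $D$ and $\Phi$}

The rule \eqref{eq:rule} does not mix strands, so $D(\lambda)$ is the sum of the values of $D$ on the strands of $\lambda$. It therefore suffices to compute $D$ for $R=\mathrm{GR}(p^c,e)$, which we assume in Theorems~\ref{thm:closed} and~\ref{thm:program}. Put $P=p^{c-1}$ and $\theta=(p^c-1)/(p-1)$, and note that $\theta<2P$. Define
\[
U_j(\lambda)=\sum_{v=0}^{c-1}p^vu_{j+v}(\lambda_{\cdot,v}),\qquad
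K_j=\max\Big\{0,\Big\lceil\frac{U_j(\lambda)-\theta}{P}\Big\rceil\Big\},\qquad K(\lambda)=\sum_{j\in\Z/e\Z}K_j .
\]
By \eqref{eq:u}, the $U_j$ are integers when $\lambda$ is neutral, and
\begin{equation}\label{eq:N}
pU_{j+1}-U_j=\sum_vp^v\lambda_{j+v,v}.
\end{equation}

\begin{theorem}\label{thm:closed}
For every type $\lambda\neq0$,
\begin{equation}\label{eq:bounds}
K(\lambda)\le\Phi(\lambda)\le D(\lambda)\le\sum_j\big(\lceil U_j/P\rceil-1\big)\le K(\lambda)+e .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] $K(\lambda)=\Phi(\lambda)=D(\lambda)$ if $c=1$, or if all $U_j$ are equal. The latter is automatic for $e=1$.
\item[(ii)] $K(\lambda)=\Phi(\lambda)$ if $\lambda$ is neutral and $\lambda_{j,0}\ge P$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an order in which to apply \eqref{eq:rule}. The expansion of $x^\lambda$ is then a finite tree. Each step replaces $p$ tokens at $(j,v)$ in one of two ways.
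\begin{itemize}
\item A \emph{free} move, available for $v<c-1$, puts one token at $(j+1,v+1)$. It does not change $U$.
\item A \emph{paid} move puts one token at $(j+1,v)$ and contributes a factor $-p$. It lowers $U_{j+1-v}$ by $p^v\le P$ and fixes the other entries of $U$.
\end{itemize}
A standard monomial has $U_j\le\theta$ for all $j$. So every branch has at least $K(\lambda)$ paid moves, and $D\ge K$. Splittings do not decrease $U$. Neither do raisings, since a raising is a splitting followed by a free move. Thus $K\le\Phi\le D$.

Consider the unique branch that makes paid moves only on level $c-1$. Suppose that $\kappa_j$ of them lower $U_j$, and that the branch ends at the type $\lambda^*\neq0$. Any other branch ending at $\lambda^*$ lowers $U$ by the same amounts and has a paid move of size less than $P$. It therefore has more than $|\kappa|$ paid moves. Hence the coefficient of $x^{\lambda^*}$ has valuation exactly $|\kappa|$, and $D(\lambda)\le|\kappa|$. Since $U_j(\lambda^*)>0$,
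\[
P\kappa_j<U_j\le\theta+PK_j<P(K_j+2).
\]
This proves \eqref{eq:bounds}. For $c=1$ we have $K_j=\lceil U_j\rceil-1$, which gives (i) in that case.

Call $\lambda$ \emph{tight} if $U_j=\theta+PK_j$ for all $j$. We claim that $D=K$ for tight types. Put $\epsilon_j=\kappa_j-K_j\in\{0,1\}$. Applying \eqref{eq:N} to $\lambda^*$ gives
\[
\sum_vp^v\lambda^*_{j+v,v}=p^c-1-P(p\epsilon_{j+1}-\epsilon_j).
\]
The left side is at most $p^c-1$. So $\epsilon_j\le p\epsilon_{j+1}$ for all $j$, and the $\epsilon_j$ are all equal. If they equal $1$, the right side is $P-1$, and $\lambda^*$ has no token on level $c-1$. But a paid move was then made on that level, and that level never becomes empty afterwards. Thus $\epsilon=0$, which proves the claim.

Put $s_j=\theta+PK_j-U_j\ge0$. If all $U_j$ are equal, then $(p-1)s_0$ is an integer by \eqref{eq:N}. Adding this many tokens at each $(j,0)$ gives a tight type with the same $K$. Adding tokens cannot decrease $D$, so (i) follows.

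In case (ii) we have $U_j\ge P/(p-1)>\theta-P$, so the $s_j$ are integers less than $P$. Replace $\lambda_{j,0}$ by $\lambda_{j,0}+ps_{j+1}-s_j\ge0$. The new type is tight, has the same $K$, and refines $\lambda$ by Lemma~\ref{lem:split}.
\end{proof}

Since $K(\lambda')\to\infty$ as $|\lambda'|\to\infty$, these bounds reduce the minimum defining $\Phi$ to a finite search over any $R$. They also show that $D$ is the sum of the values of $K$ on the strands whenever $q=p$ or $pR=0$.

\begin{corollary}\label{cor:GR}
Let $C$ be the code \eqref{eq:code} over $\mathrm{GR}(p^c,e)$, and put $\Theta=\min_{\br\in\mathcal R}\{K(\lambda(\br))+\nu_p(M(\br))\}$. Then $\Theta\le\nu_p(C)\le\Theta+e$. Over $\Z/p^c\Z$,
\[
\nu_p(C)=\min_{\br\in\mathcal R}\left\{\max\left\{0,\left\lfloor\frac{\sum_ip^{v_i}S_p(r_i)-p^{c-1}}{(p-1)p^{c-1}}\right\rfloor\right\}+\nu_p(M(\br))\right\}.
\]
\end{corollary}

\begin{proof}
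Combine Theorems~\ref{thm:main} and~\ref{thm:closed}. For $e=1$ we have $(p-1)U_0=\sum_ip^{v_i}S_p(r_i)$, and $\lceil a/b\rceil=\lfloor(a+b-1)/b\rfloor$ for integers $a$ and $b>0$.
\end{proof}

The floor function here is the one in Weisman's congruence \cite{Wei} and Wilson's lemma \cite{Wil}.

We next give $D$ exactly in all cases. A \emph{pattern} is a pair of types $(a,b)$ with $b_{j,c-1}=0$ for all $j$. Setting $b_{j,-1}=0$, put
\begin{align*}
\rho(a,b)_{j,v}&=p-1+p(a_{j,v}+b_{j,v})-a_{j-1,v}-b_{j-1,v-1},\\
\Gamma(\lambda)&=\sum_{\rho(a,b)=\lambda}\ \prod_{j,v}(-p)^{a_{j,v}}\binom{a_{j,v}+b_{j,v}}{a_{j,v}} .
\end{align*}
The sum is finite, because $|\rho(a,b)|=(p-1)(ec+|a|+|b|)$. Below, $\ge$ between arrays is meant entrywise.

\begin{theorem}\label{thm:program}
For all $p$, $e$ and $c$, we have $D(\lambda)=\min_{\lambda'\ge\lambda}\nu_p(\Gamma(\lambda'))$. If $p>e$, then $D(\lambda)$ equals the optimum $\Delta(\lambda)$ of the program
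\[
\begin{aligned}
\min\quad&\sum_{j,v}\Big(a_{j,v}+\frac{S_p(a_{j,v})+S_p(b_{j,v})-S_p(a_{j,v}+b_{j,v})}{p-1}\Big),\\
\text{s.t.}\quad&(a,b)\text{ is a pattern with }\rho(a,b)\ge\lambda .
\end{aligned}
\]
\end{theorem}

One would like to replace $D$ by $K$, or at least by $\Delta$, over every Galois ring. Both replacements fail.

\begin{proposition}\label{prop:example}
There is a code of the form \eqref{eq:code} over $\mathrm{GR}(4,7)$ with $\nu_2(C)=37$ for which the formula of Theorem~\ref{thm:main} gives $34$ if $D$ is replaced by $K$, and at most $36$ if $D$ is replaced by $\Delta$.
\end{proposition}

Theorem~\ref{thm:program} and Proposition~\ref{prop:example} are proved in Appendix~\ref{app}.

\section{Application to Abelian codes and group codes}\label{sec:ab}

In this section $R$ is any finite commutative chain ring.

\subsection{Abelian codes}

Let $A$ be an Abelian group of order prime to $p$, and choose $m$ so that the exponent of $A$ divides $Q-1$. The ring $R[A]$ is a product of unramified extensions of $R$, one for each orbit of $\chi\mapsto\chi^q$ on $\operatorname{Hom}(A,\F_Q^\times)$. Viewing $W[A]$ as a space of functions on $A$, we label its factors so that each is spanned over $W'$ by the functions $T\circ\chi$ in its orbit.

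Each factor of $R[A]$ is a chain ring with maximal ideal generated by $\varpi$. So a nonzero ideal $C$ is specified by representatives $\chi_1,\dots,\chi_k$ of the orbits on which it is nonzero, together with levels $v_i$ such that $\varpi^{v_i}$ generates its $i$-th component.

\begin{theorem}\label{thm:abelian}
The $p$-adic valuation of the Abelian code $C\subseteq R[A]$ is
\[
\min\Big\{\Phi(\lambda(\br)):\ \br\in\mathcal R,\ \prod_{i=1}^k\chi_i^{r_i}=1\Big\}.
\]
\end{theorem}

\begin{proof}
The $i$-th factor of $W[A]$ equals $\Tr(W'\cdot T\circ\chi_i)$, since the two lattices have the same $W'$-span. Thus $C$ is the code \eqref{eq:code} with $g_{it}=\chi_i(t)$ for $t\in A$. The moment $M(\br)$ is the unit $|A|$ if $\prod_i\chi_i^{r_i}=1$, and is zero otherwise. Apply Theorem~\ref{thm:main}.
\end{proof}

For $R=\F_q$ this is the Delsarte--McEliece theorem in the form of \cite[Theorem 18]{HDH}. The case $R=\Z/p^c\Z$, made explicit by Corollary~\ref{cor:GR}, is the one settled by Katz \cite{K08}.

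\subsection{Two-sided group codes}

Let $G$ be any group of order prime to $p$, and choose $m$ with $|G|\mid Q-1$. We use the following standard facts; see \cite[\S15.5]{Serre} for the split case. The ring $W[G]$ is a product of matrix rings over unramified extensions of $W$. Every representation of $G$ on a free $W'$-module of finite rank is a direct sum of ones with absolutely irreducible characters, and is determined by its character. Finally,
\[
W'[G]=\bigoplus_\chi\mathcal M_\chi,
\]
where $\mathcal M_\chi$ is the span of the matrix coefficients of the representation with irreducible character $\chi$.

A two-sided ideal $C\subseteq R[G]$ is therefore of the form $\sum_v\beta_vL_v$, where $L_0\subseteq\dots\subseteq L_{\ell-1}$ are sums of matrix factors of $W[G]$. Let $\psi_v$ be the sum of the $\chi$ with $\mathcal M_\chi\subseteq W'L_v$. Over fields, divisors of such codes were studied by Ward \cite{W83}.

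\begin{theorem}
The $p$-adic valuation of $C$ is the minimum of $D(\lambda)$ over the neutral types $\lambda\ne0$ such that
\[
\sum_{t\in G}\prod_{j,v}\psi_v(t^{p^j})^{\lambda_{j,v}}\neq0 .
\]
\end{theorem}

\begin{proof}
Products of matrix coefficients are the matrix coefficients of the tensor product, and $\sigma(\chi(t))=\chi(t^p)$. Hence $W'L^\lambda$ is the sum of the $\mathcal M_\chi$ over the constituents $\chi$ of the character $t\mapsto\prod_{j,v}\psi_v(t^{p^j})^{\lambda_{j,v}}$.

In particular, $W'\sigma(L_v)$ and $W'L_v^p$ are sums of modules $\mathcal M_\chi$. The first lies in the second modulo $p$, since $\sigma(y)\equiv y^p$. It therefore lies in the second. As $W'L_v^p$ is a direct summand of $W'[G]$, we get
\[
\sigma(y)-y^p\in L_v^p\cap pW[G]=pL_v^p\qquad(y\in L_v).
\]
So $L_v$ is admissible.

The coordinate sum vanishes on $\mathcal M_\chi$ for $\chi\ne1$, and is a unit on the constant function $1$. Thus $\mu(\lambda)=0$ if the above character contains the trivial one, and $\mu(\lambda)=\infty$ otherwise. Apply Theorem~\ref{thm:lattice}.
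\end{proof}

\section{Application to Artin--Schreier type equations}\label{sec:as}

Let $R=W/p^cW$ and $S=W'/p^cW'$. As in \cite{HDH}, polynomials are taken to be \emph{reduced}, that is, of degree at most $Q-1$ in each variable. For $f\in S[x_1,\dots,x_k]$, let $N(f)$ count the pairs $(\boldsymbol x,y)\in\F_Q^k\times S$ with
\[
f(T(x_1),\dots,T(x_k))=\sigma^e(y)-y .
\]
For $c=1$, this is the number of solutions of $f=y^q-y$ over $\F_Q$.

Fix $1\le d\le k(Q-1)$ and put $g=\big(d,\frac{Q-1}{q-1}\big)$. For $c=1$ and $f$ homogeneous of degree $d$, it is shown in \cite[Theorem 24]{HDH} that
\begin{equation}\label{eq:old}
\nu_p(N(f))\ge\Big\lceil\frac{em}{g}\Big\lceil\frac{gk}{d}\Big\rceil\Big\rceil,
\end{equation}
and that this bound is attained when $g=1$.

For $a\in\Z/g\Z$ and $h\in\Z/em\Z$, let $V_h(a)$ be the least integer $V$ such that
\[
V\ge gk/d\qquad\text{and}\qquad p^hV\equiv a\pmod g .
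\]
The integer $pV_{h+1}(a)$ satisfies both conditions. Hence $n_h(a)=(pV_{h+1}(a)-V_h(a))/g$ lies in $\N$. Let $\lambda^{(a)}$ be the type supported on level $0$ with $\lambda^{(a)}_{j,0}=\sum_{h\equiv j\ (\mathrm{mod}\ e)}n_h(a)$. It is nonzero, and $U_j(\lambda^{(a)})=g^{-1}\sum_{h\equiv j}V_h(a)$.

\begin{theorem}\label{thm:AS}
As $f$ ranges over the homogeneous polynomials of degree $d$,
\[
\min_f\nu_p(N(f))=ec+\min_{a\in\Z/g\Z}\Phi(\lambda^{(a)}).
\]
In particular, over finite fields and for all $q$, $m$, $k$ and $d$ as above,
\begin{equation}\label{eq:field}
\min_f\nu_p(N(f))=\frac1g\min_{a\in\Z/g\Z}\ \sum_{h=0}^{em-1}V_h(a).
\end{equation}
\end{theorem}

Call an integer vector $w$ indexed by $\Z/em\Z$ \emph{good} if $1\le w_h\le pw_{h+1}$ for all $h$. We need a decomposition of the kind used by Sheats \cite{Sh} in the study of power sums.

\begin{lemma}\label{lem:good}
If $w$ is good and $1\le s\le\min_hw_h$, then $w$ is a sum of $s$ good vectors.
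\end{lemma}

\begin{proof}
Sums of good vectors are good, so we may assume $s=\min_hw_h=w_0$. Write $w_0=1+\dots+1$ and go backwards around the cycle. Suppose that $w_{h+1}$ has been written as a sum of $s$ positive integers $w^{(i)}_{h+1}$. Since $s\le w_h\le pw_{h+1}$, we can choose integers $w_h^{(i)}\in[1,pw_{h+1}^{(i)}]$ with sum $w_h$. On returning to $h=0$, all parts must again equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Let $C$ be the code \eqref{eq:code} whose rows, all of level $0$, are the reduced monomials $\boldsymbol x^{\bt}$ of degree $d$ evaluated on $\F_Q^k$. We show that $\nu_p(C)=\min_a\Phi(\lambda^{(a)})$.

\emph{Reduction to unit moments.} This step follows \cite[Theorem 22]{HDH}. The moment $M(\br)$ vanishes unless every $\pi_i=\sum_{\bt}r_{\bt}t_i$ is divisible by $Q-1$. In that case its valuation is $em\cdot\#\{i:\pi_i=0\}$.

If $\pi_i=0$, choose $\bt$ with $t_i>0$ and change $r_{\bt}$ from $0$ to $Q-1$. This lowers $\nu_p(M(\br))$ by at least $em$ and adds $m$ to each $U_j$. We have
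\[
U_j+m\le2P-1+PK_j+m\le P(K_j+m+1).
\]
By \eqref{eq:bounds}, the new value of $\Phi$ is at most $K(\lambda(\br))+em\le\Phi(\lambda(\br))+em$. So $\nu_p(C)$ is the minimum of $\Phi(\lambda(\br))$ over the \emph{feasible} $\br\in\mathcal R$, those for which every $\pi_i$ is a positive multiple of $Q-1$.

\emph{Lower bound.} Let $\br$ be feasible, with digits $r_{\bt,h}$. Put $n_h=\sum_{\bt}r_{\bt,h}$ and $B_{h,i}=\sum_{\bt}r_{\bt,h}t_i$. Using \eqref{eq:u} with period $em$, write
\[
n_h=pz_{h+1}-z_h,\qquad B_{h,i}=pw^{(i)}_{h+1}-w^{(i)}_h .
\]
By feasibility, the $w_h^{(i)}$ are positive integers. Since $\sum_iB_{h,i}=dn_h$, the number $dz_h=\sum_iw_h^{(i)}$ is an integer and is at least $k$. Since $(q-1)\mid|\br|$, the number $\frac{Q-1}{q-1}z_h$ is also an integer. Hence $gz_h$ is an integer, and $gz_h\ge gk/d$.

Put $a=gz_0\bmod g$. From $p\,gz_{h+1}\equiv gz_h\pmod g$ we get $p^hgz_h\equiv a$. Thus $z_h-V_h(a)/g\in\N$. As $U_j(\lambda(\br))=\sum_{h\equiv j}z_h$, Lemma~\ref{lem:split} shows that $\lambda(\br)\succeq\lambda^{(a)}$. Therefore $\Phi(\lambda(\br))\ge\Phi(\lambda^{(a)})$.

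\emph{Upper bound.} Fix $a$, and put $z_h=V_h(a)/g$ and $n_h=n_h(a)$. Write $d=b(Q-1)+d'$ with $1\le d'\le Q-1$. Then $g\mid d'$ and $b+1\le k$. The vector $dz$ is the sum of $d'z$ and $b$ copies of $(Q-1)z$. These $b+1$ vectors are good, and their minima add up to $d\min_hz_h\ge k$. By Lemma~\ref{lem:good} they can be broken into a total of exactly $k$ good vectors $w^{(1)},\dots,w^{(k)}$. The integers $B_{h,i}=pw^{(i)}_{h+1}-w^{(i)}_h$ then satisfy
\[
0\le B_{h,i}\le(Q-1)n_h,\qquad\sum_iB_{h,i}=dn_h .
\]

For each $h$, list $B_{h,1}$ copies of $x_1$, then $B_{h,2}$ copies of $x_2$, and so on. Deal this list cyclically into $n_h$ piles. Each pile is a reduced monomial of degree $d$. Let $N_{\bt,h}$ be the number of piles equal to $\boldsymbol x^{\bt}$.

Cyclic carrying, as in the proof of Theorem~\ref{thm:main}, turns $(N_{\bt,h})$ into the digits of a tuple $\br$ with $\lambda^{(a)}\succeq\lambda(\br)$. Here $r_{\bt}\equiv\sum_hN_{\bt,h}p^h\pmod{Q-1}$, and $r_{\bt}>0$ whenever some $N_{\bt,h}>0$. The identities
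\[
\sum_hp^hB_{h,i}=(Q-1)w_0^{(i)}>0,\qquad\sum_hp^hn_h=\frac{Q-1}{g}V_0(a)\equiv0\pmod{q-1}
\]
show that $\br$ is feasible and that $\lambda^{(a)}$ is neutral. Hence $\nu_p(C)\le\Phi(\lambda(\br))\le\Phi(\lambda^{(a)})$.

\emph{Counting solutions.} The map $\sigma^e-1$ on $S$ has kernel $R$ and image $\ker\Tr$. So $N(f)=q^c(Q^k-\wt(z_f))$, where $z_f\in C$ is the word defined by $f$. Since $U_j(\lambda^{(0)})=m\lceil k/d\rceil$ for all $j$, the bounds \eqref{eq:bounds} give $\nu_p(C)<emk$. Therefore $\min_f\nu_p(N(f))=ec+\nu_p(C)$. For $c=1$, Remark~\ref{rem:field} gives $\Phi(\lambda^{(a)})=g^{-1}\sum_hV_h(a)-e$, which proves \eqref{eq:field}.
\end{proof}

\begin{remark}
Dropping the congruence in the definition of $V_h(a)$ turns \eqref{eq:field} into \eqref{eq:old}. For $q=2$, $m=10$, $d=11$ and $k=2$, the true minimum is $6$. Here \eqref{eq:old} gives $2$, and the digit-sum bounds of \cite[Section 5]{HDH} give $5$.
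\end{remark}

\begin{remark}
For $g=1$ and any $c$, Theorem~\ref{thm:closed}(i) gives
\[
\min_f\nu_p(N(f))=ec+e\max\Big\{0,\Big\lceil\frac{m\lceil k/d\rceil-\theta}{p^{c-1}}\Big\rceil\Big\}.
\]
For $m=1$, the corresponding lower bound is due to Cao and Wan \cite{CW}.
\end{remark}

\section{Conclusions}\label{sec:con}

The proof in \cite{HDH} expands an additive character in Gauss sums and applies Stickelberger's theorem. We work instead in the group ring of the alphabet, where \eqref{eq:rule} plays the role of that theorem. For a field, \eqref{eq:rule} is a presentation of the kind given by Raynaud \cite{Ray}. The criterion is exact because, by Proposition~\ref{prop:module}, the symbol counts span a module generated by multiples of monomials.

Two limitations remain. For a code over a ring that does not come from admissible lattices, we obtain only the lower bound of Remark~\ref{rem:general}. Also, when $p\le e$ and $pR\neq0$, our general formula for $D$ requires the valuations of the integers $\Gamma(\lambda')$. Proposition~\ref{prop:example} shows that cancellation within these sums does affect the divisibility of actual codes.

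\appendix
\section{Proofs of Theorem~\ref{thm:program} and Proposition~\ref{prop:example}}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Let $\omega$ be the type with all entries $p-1$. Treat the $x_{j,v}$ as independent variables, with $x_{j,c}=0$. Then $\Gamma(\lambda)$ is the coefficient of $x^\omega$ in
\[
x^\lambda\prod_{j,v}\ \sum_{N\ge0}\Big(\frac{x_{j+1,v+1}-px_{j+1,v}}{x_{j,v}^p}\Big)^N,
\]
a series with finitely many terms of each degree. Extend $\Gamma$ linearly to polynomials.

Multiplication by $x_{j,v}^p-x_{j+1,v+1}+px_{j+1,v}$ turns the factor indexed by $(j,v)$ into $x_{j,v}^p$. No other factor contains negative powers of $x_{j,v}$, so $x^\omega$ then cannot occur. Thus $\Gamma$ vanishes on the ideal of the relations \eqref{eq:rule}. For degree reasons, $\Gamma(\omega)=1$ and $\Gamma$ vanishes on the other standard monomials. Hence $\Gamma(\lambda)$ is the coefficient of $x^\omega$ in the standard form of $x^\lambda$. In particular, $\nu_p(\Gamma(\lambda'))\ge D(\lambda)$ for $\lambda'\ge\lambda$.

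Modulo $p$ we have $x_{j+v,v}=x_{j,0}^{p^v}$. So $W[R]/p$ is the polynomial ring over $\F_q$ in the $x_{j,0}$ modulo their $p^c$-th powers, and $x^\omega=\prod_jx_{j,0}^{p^c-1}$ there. The image of $p^{-D(\lambda)}x^\lambda$ is nonzero. Multiplying it by a suitable monomial makes the coefficient of $x^\omega$ nonzero. This proves the first claim.

By Kummer's theorem, the objective function of the program is the valuation of the term of $\Gamma$ belonging to $(a,b)$. Hence $\Delta\le D$. Suppose that $p>e$ and $\Delta(\lambda)<D(\lambda)$. Then $\lambda\neq0$, and \eqref{eq:bounds} gives $\Delta(\lambda)<K(\lambda)+p-1$. By the effect of free and paid moves on $U$, every feasible pattern satisfies
\begin{equation}\label{eq:Urho}
\theta+\sum_vp^va_{j+v-1,v}=U_j(\rho(a,b))\ge U_j(\lambda).
\end{equation}
So $\sum_va_{j+v-1,v}\ge K_j$ for all $j$. If one of these summands with $v<c-1$ is at least $p$, then the sum is at least $K_j+p-1$, because $p$ terms $p^v$ add up to at most $P$. Consequently, every optimal pattern has $a_{j,v}<p$ for all $v<c-1$.

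A pattern with this property is determined by $\rho=\rho(a,b)$. Indeed, for $v<c-1$, the vectors $\rho_{\cdot,v}$ and $b_{\cdot,v-1}$ determine $a_{\cdot,v}$ modulo $p$. They therefore determine $a_{\cdot,v}$, and then $b_{\cdot,v}$. On the last level the numbers $pa_{j,c-1}-a_{j-1,c-1}$ are prescribed, and they determine $a_{\cdot,c-1}$.

Thus, for an optimal pattern, $\Gamma(\rho)$ has exactly one term of valuation $\Delta(\lambda)$, and all its other terms have larger valuation. This gives $D(\lambda)\le\Delta(\lambda)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Here $p=c=P=2$, $e=7$ and $\theta=3$. Let $\lambda=(15,59,1,0,1,1,11)$ on level $0$, with positions $0,\dots,6$. Then $U_j(\lambda)=3+w^0_j$, where
\[
w^0=(4,8,32,15,6,2,0),\qquad(K_j)=(2,4,16,8,3,1,0),\qquad K(\lambda)=34 .
\]
We show that $\Phi(\lambda)=37$ and $\Delta(\lambda)\le36$. The level-$0$ type $(15,59,3,3,3,3,9)$ has $(U_j-3)=(4,8,32,16,8,4,2)$. It is tight and refines $\lambda$, so $\Phi(\lambda)\le37$.

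For the lower bound, substitute $x_{j,1}=x_{j-1,0}^2+2x_{j,0}$. Any monomial multiple of $x^{\lambda'}$ with $\lambda'\succeq\lambda$ becomes an integer combination of level-$0$ monomials with $U_j=3+w_j$ and $w\ge w^0$. By Theorem~\ref{thm:program}, it suffices to show that $2^{37}$ divides $\Gamma$ on each of these. Put $A_j=a_{j,1}$. By \eqref{eq:Urho} and the condition $\rho_{\cdot,1}=0$, we have $a_{j-1,0}=w_j-2A_j$ and $b_{j-1,0}=2A_j+1-A_{j-1}$. So $\Gamma=0$ unless $w$ is integral, and in that case
\[
\Gamma=\sum_A\prod_j(-2)^{w_j-A_j}\binom{w_j+1-A_{j-1}}{w_j-2A_j},
\]
where $0\le2A_j\le w_j$ and $A_{j-1}\le2A_j+1$.

Consider a term of valuation at most $36$. The numbers $\xi_j=w_j-A_j-K_j$ satisfy $\xi_j\ge\max\{0,A_j-K_j\}$. Together with the valuations of the binomial coefficients, they add up to at most $2$. If $A_3\ge8$, then $A_4\ge4$, $A_5\ge2$ and $A_6\ge1$, so $\xi_4+\xi_5+\xi_6\ge3$. Hence $A_3\le7$, $A_2\le15$ and $\xi_2\ge1$. Now $\xi_3=0$ forces $(w_3,A_3)=(15,7)$. For $j\ne3$, $\xi_j=0$ forces $(w_j,A_j)=(w_j^0,K_j)$.

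If $\xi_2=2$, then all other $\xi_j$ vanish and $(w_2,A_2)$ is $(33,15)$ or $(32,14)$. The term then contains the even factor $\binom{30}{3}$ or $\binom21$ respectively, which is impossible. So $(w_2,A_2)=(32,15)$, and $\xi_1\le1$ gives $A_1\in\{3,4,5\}$. The value $A_1=5$ is impossible, since then $\xi_1\ge1$ and $\binom{28}{2}$ is even. For $A_1=4$ the factor $\binom{29}2$ is even, and for $A_1=3$ we have $\xi_1=1$. In both cases the remaining $\xi_j$ vanish. Thus $w=w^0$ and $A=(2,A_1,15,7,3,1,0)$. The two terms are
\[
(-2)^{35}\binom{29}{2}=-203\cdot2^{36}\qquad\text{and}\qquad(-2)^{36}\binom72\binom{30}2=9135\cdot2^{36}.
\]
Each has valuation $36$, so $\Delta(\lambda)\le36$. Their sum is divisible by $2^{37}$, so $\Phi(\lambda)=37$.

It remains to construct the code. Take $m=1$, $k=|\lambda|=88$ and all $v_i=0$. Let $\br$ have $\lambda_j$ entries equal to $2^j$ for each $j$, so that $\lambda(\br)=\lambda$. Use each $\boldsymbol g\in(\F_{128}^\times)^{k}$ as a column, with a positive multiplicity congruent modulo $2^{40}$ to the $2$-adic integer
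\[
\sum_{h=0}^{6}\prod_iT(g_i)^{-2^hr_i}.
\]
By orthogonality, $M(\br')$ is a unit if $\br'\equiv2^h\br\pmod{127}$ for some $h$, and is divisible by $2^{40}$ otherwise. The types of these seven tuples are the cyclic shifts of $\lambda$. The functions $\Phi$, $K$ and $\Delta$ are invariant under cyclic shifts, so the proposition follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, Zeroes of polynomials over finite fields, \emph{Amer. J. Math.} 86 (1964), 255--261.
\bibitem{CLP} A.~R.~Calderbank, W.-C.~W.~Li and B.~Poonen, A 2-adic approach to the analysis of cyclic codes, \emph{IEEE Trans. Inform. Theory} 43 (1997), 977--986.
\bibitem{CW} W.~Cao and D.~Wan, Divisibility on point counting over finite Witt rings, arXiv:2210.12433.
\bibitem{DM} P.~Delsarte and R.~J.~McEliece, Zeros of functions in finite abelian group algebras, \emph{Amer. J. Math.} 98 (1976), 197--224.
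\bibitem{HDH} H.~Huang, H.~Deng and S.~Hu, Divisibility of trace codes, arXiv:2605.19857.
\bibitem{K06} D.~J.~Katz, $p$-Adic estimates of Hamming weights in Abelian codes over Galois rings, \emph{IEEE Trans. Inform. Theory} 52 (2006), 964--985.
\bibitem{K08} D.~J.~Katz, Sharp $p$-divisibility of weights in Abelian codes over $\Z/p^d\Z$, \emph{IEEE Trans. Inform. Theory} 54 (2008), 5354--5380; correction, 2010.
\bibitem{LT} J.~Lubin and J.~Tate, Formal complex multiplication in local fields, \emph{Ann. of Math.} 81 (1965), 380--387.
\bibitem{McE} R.~J.~McEliece, Weight congruences for $p$-ary cyclic codes, \emph{Discrete Math.} 3 (1972), 177--192.
\bibitem{Ray} M.~Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$, \emph{Bull. Soc. Math. France} 102 (1974), 241--280.
\bibitem{Serre} J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.
\bibitem{Sh} J.~T.~Sheats, The Riemann hypothesis for the Goss zeta function for $\F_q[T]$, \emph{J. Number Theory} 71 (1998), 121--157.
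\bibitem{W83} H.~N.~Ward, Multilinear forms and divisors of codeword weights, \emph{Quart. J. Math. Oxford} 34 (1983), 115--128.
\bibitem{W90} H.~N.~Ward, Weight polarization and divisibility, \emph{Discrete Math.} 83 (1990), 315--326.
\bibitem{Wei} C.~S.~Weisman, Some congruences for binomial coefficients, \emph{Michigan Math. J.} 24 (1977), 141--151.
\bibitem{Wil} R.~M.~Wilson, A lemma on polynomials modulo $p^m$ and applications to coding theory, \emph{Discrete Math.} 306 (2006), 3154--3165.
\end{thebibliography}

\end{document}
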